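\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mC}{\mathcal{C}}

\title{Efficient Advert Assignment Beyond Nash Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kelly, Key and Walton gave a pay-per-click mechanism that takes one number from each advertiser and solves one assignment problem per search. They proved that, under a monotonicity assumption, it has a unique pure Nash equilibrium, which maximizes social welfare. We strengthen the conclusion and remove the assumption. For their mechanism, uniqueness survives arbitrary correlated variation of bids within a campaign. When advertisers are substitutes, as in the standard position auction, the efficient bids also form the only correlated equilibrium, and the game with bounded bids is dominance solvable. In smooth markets the substitutes condition is necessary as well as sufficient for this. A random perturbation of the mechanism extends the uniqueness results to every distribution of searches, and retains a fraction $(1-\epsilon)^2$ of the optimal welfare. Some loss is unavoidable: with three or more advertisers, no semialgebraic search-by-search rule with scalar bids is exactly efficient for all distributions.
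\end{abstract}

\section{Introduction}

Search platforms sell advertising through a stream of auctions, one for each query. The platform sees each query and estimates how likely each advert is to be clicked in each position. An advertiser sees much less. She posts a bid per click, and later learns how many clicks it bought. If her utility is concave in her click-through rate, the right bid is her marginal utility, and this depends on how everyone else is bidding.

\citet{KKW}, henceforth KKW, designed a mechanism for this setting. On each search it maximizes the expected sum of bids on clicked adverts, and it charges VCG prices as though utilities were linear. Their main result, Theorem~1 of that paper, assumes that each advertiser's click-through rate is continuous and strictly increasing in her bid. It concludes that there is exactly one pure Nash equilibrium, and that this equilibrium maximizes social welfare.

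Two things limit the guarantee. The first is the solution concept. Bidding algorithms randomize, and their bids become correlated through a shared history. General learning procedures approach correlated equilibria \citep{HM}, about which uniqueness of pure equilibrium says nothing. The second is the monotonicity assumption, a property of the search distribution that the platform does not control. KKW ask whether it can be relaxed, and show that their mechanism can have inefficient equilibria without it.

We address both. Theorem~\ref{main} concerns the unchanged mechanism. If bids vary within the period over which clicks are counted, the efficient bid vector remains the only equilibrium, for every family of page layouts. This statement contains the theorem of KKW. If bids are drawn once per period, the answer depends on whether advertisers are \emph{substitutes}, meaning that a higher bid never brings a rival more clicks. If they are, there is a unique correlated equilibrium and it is efficient. If they are not, and the market is smooth, some utilities produce an inefficient correlated equilibrium. Both cases occur in the assignment model of KKW.

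Theorem~\ref{general} dispenses with monotonicity. A small perturbation, which needs no knowledge of the search distribution, gives the same uniqueness results in every market, at an arbitrarily small cost in welfare. Proposition~\ref{lower} shows that this cost cannot be reduced to zero by any semialgebraic rule that takes scalar bids and treats each search separately.

\subsection{Outline}

Section~\ref{sec:model} describes the mechanism, and Section~\ref{sec:opt} constructs the efficient bids. Section~\ref{sec:mech} contains the main theorem, and Section~\ref{sec:dyn} applies it to learning. Section~\ref{sec:gen} treats arbitrary search distributions. Section~\ref{sec:rel} discusses earlier work and Section~\ref{sec:con} concludes. Two constructions are given in the appendices.

\section{The Assignment and Pricing Model}\label{sec:model}

There are $n\ge2$ advertisers. Each search has a type $\tau$ with distribution $\bP_\tau$. The platform chooses from a finite list of page layouts, each of which gives a vector of click-through probabilities depending measurably on $\tau$. Let $\mC^\tau\subset[0,1]^n$ be the set of these vectors. Any advert may be left blank without affecting the others. In the main example a layout is a matching of adverts to slots, and advert $i$ is clicked in slot $l$ with probability $p^\tau_{il}$.

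Let $Y$ be the set of mean click-through vectors that can be achieved by choosing layouts, possibly at random. We assume that $m_i=\bE_\tau\max_{c\in\mC^\tau}c_i$ is positive for each $i$. Vector inequalities are componentwise, and $\|\cdot\|$ is the maximum norm.

\subsection{Assignment Model}

Given bids $b\in\bR^n_+$, the platform solves the following problem on each search.

\medskip\noindent\textbf{ASSIGNMENT}$(\tau,b)$
\[
\text{Maximize}\quad b\cdot c\qquad\text{over}\quad c\in\mC^\tau .
\]
Ties are broken by a fixed ordering of layouts, and adverts with zero bids are left blank. Let $y(b)$ be the mean of the solution over $\tau$, and let $W(b)=b\cdot y(b)=\max_{z\in Y}b\cdot z$. Then $W$ is continuous, convex, nondecreasing and homogeneous of degree one. Also $y(\rho b)=y(b)$ for $\rho>0$, and
\begin{equation}\label{subgrad}
W(b')\ge W(b)+(b'-b)\cdot y(b),\qquad b,b'\in\bR^n_+ .
\end{equation}
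It follows that $y_i$ is nondecreasing in $b_i$ and that $W(b)-W(0,b_{-i})=\int_0^{b_i}y_i(s,b_{-i})\,ds$. Moreover,
\begin{equation}\label{cont}
\text{if $b_i>0$ and $W(\cdot,b_{-i})$ is differentiable at $b_i$, then $y_i$ is continuous at $b$.}
\end{equation}
Indeed, $y_i(b')$ lies between the left and right difference quotients of $W$ at $b'$ in direction $i$. Let $b'\to b$, and then let the step tend to zero.

The \emph{monotonicity property} is the following.
\begin{quote}
(M) For each $i$, the function $y_i$ is positive and continuous on $\{b:b_i>0\}$, and is strictly increasing in $b_i$ whenever $b_{-i}\ne0$.
\end{quote}
The assumption of KKW implies (M); at points with $b_{-i}=0$ use \eqref{cont}. They also require continuity at $b_i=0$, which we do not need. Under (M), $W$ is continuously differentiable for $b>0$, with gradient $y$.

Advertisers are \emph{substitutes} if $W(b_i',b_{-i})-W(b_i,b_{-i})$ is nonincreasing in $b_{-i}$ for all $i$ and all $b_i'>b_i$. Under (M), this says that $y_i$ is nonincreasing in $b_k$ for $k\ne i$.

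The market is \emph{regular} if (M) holds and, for $b>0$, the map $y$ is twice continuously differentiable with Jacobian $H(b)$ of rank $n-1$. This is the largest possible rank, since $H(b)b=0$.

\subsection{Pricing Model}

Advertiser $i$ pays at the expected rate
\begin{equation}\label{pay}
P_i(b)=\int_0^{b_i}\big(y_i(b)-y_i(s,b_{-i})\big)\,ds .
\end{equation}
KKW show how to collect this payment by solving one extra assignment problem per click.

\begin{example}\label{ex:position}
In the standard position auction, $p^\tau_{il}=q_i^\tau p^\tau_l$ with $p^\tau_1\ge p^\tau_2\ge\cdots$. Adverts are ranked by $b_iq_i^\tau$, so a rival's higher bid can only move an advert down the page. Integrating over the advertiser's own bid shows that advertisers are substitutes, for any number of slots and any $\bP_\tau$.

Two advertisers are substitutes for every family of layouts, because $y_1(b)=y_1(b_1/b_2,1)$. Three need not be. An advertiser who raises her bid may move up, displace a rival from the page, and free her old slot for a third. Appendix~\ref{app:ex} gives a regular market with two slots in which this happens.
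\end{example}

\section{Optimization Preliminaries}\label{sec:opt}

Advertiser $i$ has utility $U_i$ and payoff $u_i(b)=U_i(y_i(b))-P_i(b)$. We assume throughout that $U_i$ is continuous, concave and nonnegative on $[0,\infty)$, with a positive derivative on $(0,\infty)$. This derivative is necessarily continuous. KKW further assume strict concavity, $U_i'(0+)=\infty$ and $U_i'(\infty)=0$. The welfare problem is as follows.

\medskip\noindent\textbf{SYSTEM}$(U,Y)$
\[
\text{Maximize}\quad\sum_iU_i(z_i)\qquad\text{over}\quad z\in Y .
\]

To cover the mechanism of Section~\ref{sec:gen} as well, we work in slightly greater generality. Call $y:\bR^n_+\to Y$ a \emph{supply rule} if
\begin{itemize}
\item it satisfies (M), and $y_i(0,b_{-i})=0$;
\item $y(\rho b)\ge y(b)$ for $\rho\ge1$;
\item it satisfies \eqref{subgrad} with some continuous convex function $\Phi$ in place of $W$.
\end{itemize}
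Payments are given by \eqref{pay}, and substitutes are defined using $\Phi$. Under (M), the mechanism of KKW is a supply rule with $\Phi=W$. The results of this section hold for any supply rule.

Let $\kappa>0$ be the minimum of $y_i(b)$ over all $i$ and all $b$ with $\|b\|=1$ and $b_i\ge1/2$. Put $\bar v=\max_iU_i'(\kappa)$, and fix $\alpha$ with $0<\alpha<\min_iU_i'(m_i)$. Then
\begin{equation}\label{vbar}
U_i'(y_i(b))\le\bar v\qquad\text{whenever }\|b\|\ge1\text{ and }b_i\ge\|b\|/2 .
\end{equation}

\begin{proposition}[Optimal bids]\label{bstar}
There is exactly one $b^*>0$ such that $b_i^*=U_i'(y_i(b^*))$ for all $i$. For the mechanism of KKW, $y(b^*)$ is the unique solution of SYSTEM.
\end{proposition}

\begin{proof}
Take $\lambda>\max(1,\bar v)$. The map $b\mapsto(\min\{\lambda,U_i'(y_i(b))\})_i$ sends $[\alpha,\lambda]^n$ continuously into itself, so it has a fixed point. By \eqref{vbar}, no coordinate of the fixed point equals $\lambda$. This proves existence.

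If $b$ and $b'$ are two solutions, then $(b-b')\cdot(y(b)-y(b'))$ is nonnegative by \eqref{subgrad} and nonpositive by concavity. Hence \eqref{subgrad} holds with equality, and $y(b)$ is a subgradient of $\Phi$ at $b'$. Since $\Phi$ is differentiable there, $y(b)=y(b')$, and so $b=b'$.

Now let $\Phi=W$ and $y^*=y(b^*)$. For $z\in Y$,
\[
\sum_iU_i(z_i)-\sum_iU_i(y_i^*)\le b^*\cdot(z-y^*)\le0 .
\]
If $z$ is optimal then $b^*\cdot z=W(b^*)$. Thus $z$ is a subgradient of $W$ at $b^*$, and $z=y^*$.
\end{proof}

\begin{lemma}\label{compare}
Let $0\le s<s'$ and $\delta=y_i(s',b_{-i})-y_i(s,b_{-i})$. Then
\[
\big(U_i'(y_i(s',b_{-i}))-s'\big)\delta\ \le\ u_i(s',b_{-i})-u_i(s,b_{-i})\ \le\ \big(U_i'(y_i(s,b_{-i}))-s\big)\delta ,
\]
where the upper bound requires $s>0$.
\end{lemma}

\begin{proof}
By \eqref{pay}, the payment rises by an amount between $s\delta$ and $s'\delta$. Concavity bounds the change in utility.
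\end{proof}

The next lemma pushes the most extreme bid, measured relative to $b^*$, back towards $b^*$.

\begin{lemma}\label{squeeze}
Suppose advertisers are substitutes.
\begin{enumerate}
\item[(i)] For $\rho>1$ there are $1<\rho^-<\rho<\rho^+$ such that, for every $i$, the bid $\rho^-b_i^*$ is strictly better than every higher bid whenever $0<b_{-i}\le\rho^+b^*_{-i}$.
\item[(ii)] For $0<\rho<1$ there are $0<\rho^-<\rho<\rho^+<1$ such that, for every $i$, the bid $\rho^+b_i^*$ is strictly better than every lower bid whenever $b_{-i}\ge\rho^-b^*_{-i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\rho>1$ we have $y(\rho b^*)\ge y(b^*)$, so $U_i'(y_i(\rho b^*))\le b_i^*<\rho b_i^*$. By continuity,
\[
U_i'\big(y_i(\rho^-b_i^*,\rho^+b_{-i}^*)\big)<\rho^-b_i^*
\]
for all $i$, when $\rho^\pm$ are close to $\rho$. Lowering the rivals' bids raises $y_i$ and so preserves this inequality. Now use the upper bound of Lemma~\ref{compare}, in which $\delta>0$ by (M). Part (ii) is symmetric and uses the lower bound.
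\end{proof}

\section{Mechanism Design}\label{sec:mech}

Now let the bid vector $b$ be random, independent of the search type, with an arbitrary law $\mu$ on $\bR^n_+$. How an advertiser evaluates $\mu$ depends on the time-scale of the randomness.

If bids vary within the period over which she counts clicks, her utility is a function of her mean click-through rate. We call $\mu$ a \emph{campaign equilibrium} if no fixed bid does better:
\begin{equation}\label{campaign}
U_i\big(\bE y_i(b)\big)-\bE P_i(b)\ \ge\ U_i\big(\bE y_i(s,b_{-i})\big)-\bE P_i(s,b_{-i})\qquad\text{for all $i$ and $s\ge0$.}
\end{equation}
If $b$ is instead drawn once for the whole period, her payoff is $\bE u_i(b)$. As usual, $\mu$ is a \emph{correlated equilibrium} if
\[
\bE u_i(b)\ge\bE u_i(\sigma(b_i),b_{-i})\qquad\text{for all $i$ and all measurable }\sigma:\bR_+\to\bR_+ .
\]
This includes all mixed Nash equilibria. A point mass is an equilibrium of either kind exactly when it is a pure Nash equilibrium.

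A \emph{box} is a product $K$ of compact intervals $K_i\subset(0,\infty)$ with $b^*\in K$. Put $K^0=K$. Obtain $K_i^{t+1}$ from $K_i^t$ by deleting each bid that is strictly dominated, against $K^t_{-i}$, by some bid in $K_i$. The game is \emph{dominance solvable} on $K$ if $K^t$ shrinks to $\{b^*\}$.

\begin{theorem}\label{main}
Consider the mechanism of KKW, and suppose (M) holds.
\begin{enumerate}
\item[(a)] The point mass at the efficient bid vector $b^*$ is the only campaign equilibrium.
\item[(b)] If advertisers are substitutes, it is also the only correlated equilibrium, and the game is dominance solvable on every box.
\item[(c)] If the market is regular and advertisers are not substitutes, there are utilities, satisfying all the assumptions of KKW, for which some correlated equilibrium on three positive bid vectors has strictly suboptimal expected welfare.
\end{enumerate}
\end{theorem}

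The equilibrium statements place no bound on bids and no moment condition on $\mu$. The support of the equilibrium in (c) survives iterated deletion in any box containing it. So in a regular market the following are equivalent: advertisers are substitutes; all correlated equilibria are efficient for all utilities; the game is dominance solvable on every box for all utilities. By Example~\ref{ex:position}, part (b) covers every standard position auction satisfying (M).

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of (a)]
For $v>0$ define
\[
\Delta_i(v,b)=\int_{b_i}^v\big(y_i(s,b_{-i})-y_i(b)\big)\,ds\ \ge0 .
\]
By \eqref{pay}, this is what an advertiser with value $v$ per click loses by bidding $b_i$ rather than $v$:
\[
\Delta_i(v,b)=\big[vy_i(v,b_{-i})-P_i(v,b_{-i})\big]-\big[vy_i(b)-P_i(b)\big].
\]
Fix any law $\mu$, and let $g_i(s)=\bE y_i(s,b_{-i})$. On $(0,\infty)$ this function is positive, continuous, nondecreasing and at most $m_i$. So there is a unique $\beta_i>0$ with $\beta_i=U_i'(g_i(\beta_i))$. Concavity gives $U_i(g_i(\beta_i))-U_i(\bE y_i(b))\ge\beta_i\big(g_i(\beta_i)-\bE y_i(b)\big)$. Therefore
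\begin{equation}\label{regret}
\big[U_i(g_i(\beta_i))-\bE P_i(\beta_i,b_{-i})\big]-\big[U_i(\bE y_i(b))-\bE P_i(b)\big]\ \ge\ \bE\Delta_i(\beta_i,b).
\end{equation}

In a campaign equilibrium it follows that $\Delta_i(\beta_i,b)=0$ almost surely, for every $i$. Since $\Delta_i(\beta_i,b)>0$ when $b_i=0$, all bids are almost surely positive. Strict monotonicity then forces $b_i=\beta_i$ almost surely. Hence $\beta_i=U_i'(y_i(\beta))$ for all $i$, and $\beta=b^*$ by Proposition~\ref{bstar}.

Conversely, apply \eqref{regret} to the point mass at $(s,b^*_{-i})$, for which $\beta_i=b_i^*$. This gives $u_i(b^*)\ge u_i(s,b^*_{-i})$, so $b^*$ is a Nash equilibrium.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\mu$ be a correlated equilibrium. Each $u_i$ is integrable, because it is at most $U_i(m_i)$ and bidding zero guarantees $U_i(0)$. We use only two kinds of deviation: the \emph{cap} $b_i\mapsto\min(b_i,x)$ and the \emph{floor} $b_i\mapsto\max(b_i,x)$.

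\emph{Step 1: bids are bounded away from zero.} By Lemma~\ref{compare}, a floor at $\alpha$ never loses, and it gains strictly when $b_i=0$. So all bids are almost surely positive. The floor then gains strictly whenever $b_i<\alpha$. Hence $b_i\ge\alpha$ almost surely.

\emph{Step 2: bids are bounded.} By (M) and compactness,
\[
\gamma=\min\big\{y_i(2s,c_{-i})-y_i(s,c_{-i}):\ 1\le i\le n,\ c_{-i}\ge0,\ \|c_{-i}\|=1,\ \tfrac12\le s\le1\big\}>0 .
\]
Choose $\lambda>\max(1,\bar v)$ with $(\lambda-\bar v)\gamma>\sum_jU_j(m_j)$. Let $G_i(b)$ be the gain to $i$ from a cap at $\lambda$, so that $G_i(b)=0$ when $b_i\le\lambda$. We claim that $\sum_iG_i(b)>0$ whenever $b>0$ and $\|b\|>\lambda$.

If $b_i>\lambda$ and $\|b_{-i}\|\le2\lambda$, then $G_i(b)>0$ by \eqref{vbar} and Lemma~\ref{compare}. This proves the claim when $\|b\|\le2\lambda$, and also when only one bid exceeds $\lambda$.

In the remaining case let $i$ be a highest bidder, so that $b_i>2\lambda$ and $M=\|b_{-i}\|\in(\lambda,b_i]$. Put $s=\max(\lambda,M/2)$. Then $M/2\le s\le M$ and $2s\le b_i$. By homogeneity, $y_i(b)-y_i(s,b_{-i})\ge\gamma$. So, by \eqref{vbar} and Lemma~\ref{compare}, lowering $b_i$ to $s$ gains at least $(\lambda-\bar v)\gamma$.

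Lowering a bid never raises a payment, so it costs advertiser $j$ at most $U_j(m_j)$. Apply this to the move of $i$ from $s$ to $\lambda$, and to the cap of each $j\ne i$. We obtain $\sum_jG_j(b)\ge(\lambda-\bar v)\gamma-\sum_jU_j(m_j)>0$, as claimed. Since $\bE G_i\le0$ for every $i$, we conclude that $\|b\|\le\lambda$ almost surely.

\emph{Step 3: bids equal $b^*$.} Let $\rho\ge1$ be least such that $b\le\rho b^*$ almost surely, and suppose $\rho>1$. By Lemma~\ref{squeeze}(i), a cap at $\rho^-b_i^*$ gains strictly whenever it changes the bid. Hence $b\le\rho^-b^*$ almost surely, contradicting the choice of $\rho$. Thus $b\le b^*$. Floors and Lemma~\ref{squeeze}(ii) give $b\ge b^*$ in the same way.

\emph{Step 4: iterated deletion.} The Nash equilibrium $b^*$ lies in every $K^t$. Let $\rho_t\ge1$ be least such that $b\le\rho_tb^*$ on $K^t$. The sequence $\rho_t$ decreases to a limit $\rho$. Suppose $\rho>1$, and take $t$ with $\rho_t\le\rho^+$. If $K_i$ contains a bid above $\rho^-b_i^*$, it contains $\rho^-b_i^*$ as well. By Lemma~\ref{squeeze}(i), all such higher bids are absent from $K_i^{t+1}$. So $\rho_{t+1}\le\rho^-<\rho$, a contradiction. The lower bounds converge to $b^*$ by the symmetric argument.
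\end{proof}

Part (c) is proved in Appendix~\ref{app:conv}. The idea is that, without substitutes, some advertiser $i$ loses clicks when some rival $k$ bids \emph{less}. Suppose a public signal tells everyone to bid high or low, but occasionally $k$ alone mistakes high for low. If $i$ badly wants to avoid the resulting shortfall, she bids high on the high signal as insurance, and the others must bid high to keep their clicks.

The next example shows that (b) cannot be extended to coarse correlated equilibria, in which only constant deviations $\sigma$ are allowed.

\begin{example}
Take any market satisfying (M). Fix $b>0$ and let $z=y(b)=y(2b)$. Give advertiser $i$ a piecewise linear utility, with slope $3b_i$ below $z_i$ and slope $b_i/2$ above it. As in Lemma~\ref{compare}, her payoff against $b_{-i}$ strictly increases up to the bid $b_i$ and then strictly decreases. Against $2b_{-i}$ it does the same with peak $2b_i$. So, under the uniform law on $\{b,2b\}$, every constant deviation loses at least a fixed positive amount.

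This remains true for differentiable utilities that are uniformly close to these, and after a small mass is moved to a vector $c$ with $y(c)\ne z$. Since SYSTEM has only one solution, the resulting coarse correlated equilibrium is inefficient.
\end{example}

\section{Dynamics and Convergence}\label{sec:dyn}

KKW study bids that move smoothly towards current marginal utilities. Theorem~\ref{main} allows us to treat bids that jump or are randomized. Let $b(0),b(1),\dots$ be any sequence in a box $K$, and let $\mu_T$ be the empirical law of its first $T$ terms.

\begin{theorem}[Convergence]\label{dyn}
Suppose (M) holds. Then $\mu_T$ converges weakly to the point mass at $b^*$, and time-averaged welfare converges to its optimum, under either of the following conditions.
\begin{enumerate}
\item[(a)] For each $i$ and $s>0$, the right side of \eqref{campaign} minus its left side, evaluated under $\mu_T$, has $\limsup$ at most zero.
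\item[(b)] Advertisers are substitutes and, for each $i$ and $x\in K_i$, the average gains in $u_i$ from a cap at $x$ and from a floor at $x$ have $\limsup$ at most zero.
\end{enumerate}
If advertisers are substitutes and each $b_i(t+1)$ is a best response in $K_i$ to $b_{-i}(t)$, then $b(t)\to b^*$.
\end{theorem}

\begin{proof}
The functions $y_i$ and $P_i(b)=b_iy_i(b)-W(b)+W(0,b_{-i})$ are continuous for $b>0$. So each weak limit point of $(\mu_T)$ satisfies the corresponding equilibrium inequalities exactly. Under (a), these are all that was used in proving Theorem~\ref{main}(a). Under (b), they are all that was used in Step~3. In both cases the only limit point is the point mass at $b^*$.

Finally, a best response to a point of $K^t_{-i}$ survives the first $t+1$ rounds of deletion. By induction $b(t)\in K^t$, and these sets shrink to $\{b^*\}$.
\end{proof}

The regret condition in (b) holds whenever every advertiser has vanishing swap regret, whichever algorithms they use. Condition (a) is a hypothesis on realized play. We do not claim that an advertiser can guarantee it against arbitrary rivals.

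\section{General Search Distributions}\label{sec:gen}

We now drop (M). The distribution $\bP_\tau$ may have atoms, and advertisers need not compete for the same searches.

\subsection{A perturbed mechanism}

Fix $\epsilon\in(0,1)$. On each search the platform does one of two things.
\begin{itemize}
\item With probability $1-\epsilon$, it draws $\xi_1,\dots,\xi_n$ independently and uniformly from $[1-\epsilon,1]$. It solves ASSIGNMENT$(\tau,\xi b)$, where $\xi b=(\xi_ib_i)_i$, and displays each selected advert $i$ with probability $\xi_i$. It charges the prices of KKW for these reduced click-through probabilities.
\item With probability $\epsilon$, it picks an advertiser $i$ uniformly and draws a reserve $R$ with $\bP(R\le s)=s/(1+s)$. If $b_i\ge R$, it shows her advert alone in its best position and charges $R$ per click.
\end{itemize}
Each advertiser still submits one number. The platform solves at most one assignment problem to fill the page, and needs no knowledge of $\bP_\tau$ or of the utilities.

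\begin{theorem}\label{general}
For every distribution $\bP_\tau$ and every family of layouts, the perturbed mechanism has exactly one campaign equilibrium. It is a point mass at a vector $b^\epsilon$, and its welfare is at least $(1-\epsilon)^2$ times the value of SYSTEM.

If advertisers are substitutes, this point mass is also the only correlated equilibrium, and iterated deletion of strictly dominated bids, started from all of $\bR^n_+$, converges to $b^\epsilon$. The convergence of bids in Theorem~\ref{dyn} holds with $b^\epsilon$ in place of $b^*$, without (M).
\end{theorem}

\begin{proof}
The click-through rates are
\[
y_i^\epsilon(b)=(1-\epsilon)\,\bE\big[\xi_iy_i(\xi b)\big]+\frac{\epsilon m_i}{n}\,\frac{b_i}{1+b_i}.
\]
We check that this is a supply rule. It takes values in $Y$ and satisfies \eqref{subgrad} with
\[
\Phi(b)=(1-\epsilon)\,\bE W(\xi b)+\frac\epsilon n\sum_im_i\big(b_i-\log(1+b_i)\big).
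\]
The first term of $y_i^\epsilon$ is nonnegative, nondecreasing in $b_i$ and invariant under scaling of $b$. The second is strictly increasing in $b_i$. Both vanish at $b_i=0$.

For continuity, fix $b$ with $b_i>0$ and condition on $\xi_{-i}$. A convex function of one variable is differentiable almost everywhere, so \eqref{cont} shows that $y_i$ is almost surely continuous at $\xi b$. Bounded convergence gives continuity of $y_i^\epsilon$ at $b$. Thus $y^\epsilon$ is a supply rule. Also, $\Phi$ inherits the substitutes property from $W$.

The first kind of page satisfies \eqref{pay} by construction. On the second kind, advertiser $i$ pays at rate
\begin{equation}\label{heavy}
\frac{\epsilon m_i}{n}\,\bE\big[R\,\mathbf 1\{R\le b_i\}\big]=\frac{\epsilon m_i}{n}\Big(\log(1+b_i)-\frac{b_i}{1+b_i}\Big),
\end{equation}
which also agrees with \eqref{pay}.

Let $b^\epsilon$ be the vector given by Proposition~\ref{bstar}. The uniqueness and convergence arguments for Theorems~\ref{main}(a), \ref{main}(b) and \ref{dyn} apply to any supply rule, except for Step~2, which uses homogeneity. Here that step is immediate. The payment \eqref{heavy} tends to infinity with $b_i$, so all bids above some $\lambda$ are strictly dominated by zero. All bids below $\alpha$ are strictly dominated by $\alpha$, since $y_i^\epsilon$ is strictly increasing in $b_i$ even when $b_{-i}=0$. So correlated equilibria, and the survivors of one round of deletion, lie in $[\alpha,\lambda]^n$. Steps 3 and 4 complete the argument.

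For the welfare bound write $b=b^\epsilon$, $x=y^\epsilon(b)$ and $\theta=(1-\epsilon)^2$. Then
\[
b\cdot x\ge(1-\epsilon)\,\bE W(\xi b)\ge\theta W(b).
\]
Since $b_i=U_i'(x_i)$ and $U_i(0)\ge0$, concavity gives, for every $z\in Y$,
\[
\theta\sum_iU_i(z_i)\le\sum_iU_i(\theta z_i)\le\sum_iU_i(x_i)+b\cdot(\theta z-x)\le\sum_iU_i(x_i).\qedhere
\]
\end{proof}

\subsection{The limits of scalar bids}

Could another mechanism of this kind be exactly efficient? Consider a single slot, with click-through probabilities $p\in(0,1]^n$. A \emph{search-by-search rule} gives the probabilities $x(p,\omega)$ with which the adverts are shown. It depends only on $p$ and on the advertisers' joint message $\omega$, which ranges over a subset of $\bR^d$.

The rule is \emph{semialgebraic} if its graph is a finite Boolean combination of sets defined by polynomial inequalities, as it is for the rule of KKW. Some such condition is needed to stop one number from encoding several.

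\begin{proposition}\label{lower}
Suppose a semialgebraic search-by-search rule has, for every distribution of $p$ and all utilities, a message whose click-through rates solve SYSTEM. Then $d\ge2n-2$. In particular, for $n\ge3$ one number per advertiser does not suffice, whatever the payments.
\end{proposition}

\begin{proof}
We use three standard facts \citep[Chapter 2]{BCR}. Sets defined from semialgebraic sets by first-order formulas are semialgebraic. Semialgebraic maps do not increase dimension. A dense semialgebraic subset of a cube contains a dense open subset.

Let $b_1=1$ and $b_j>1$ for $j\ge2$, and let $\theta$ be a positive probability vector. The pairs $(b,\theta)$ form a set of dimension $2n-2$. Put $p^b=(1/b_j)_j$. Choose a distribution supported on $p^b$ and on a countable dense set $D$ of points at which $b_jp_j$ has a unique maximizer $j$, with positive mass at each of these points.

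Let $z$ be the click-through vector obtained by showing the maximizer on $D$, and using the probabilities $\theta$ at $p^b$. Take $U_j(t)=2b_j\sqrt{z_jt}$, so that $U_j'(z_j)=b_j$. Since $z$ maximizes $b\cdot z'$ over $z'\in Y$, it solves SYSTEM, uniquely by strict concavity. A message $\omega$ that achieves $z$ must show the maximizer with probability one at every point of $D$. It must therefore also satisfy $x(p^b,\omega)=\theta$.

Let $S$ be the set of triples $(\omega,b,\theta)$ such that $x(p^b,\omega)=\theta$ and, for a dense set of $p$, the rule shows the unique maximizer of $b_jp_j$ with probability one. This set is semialgebraic, and every pair $(b,\theta)$ occurs in it.

If $(\omega,b,\theta)$ and $(\omega,b',\theta')$ lie in $S$, then $b$ and $b'$ have the same maximizer on a dense open set of $p$. This forces $b=b'$. Otherwise the maximizers would differ on the open set where $p_1/p_j$ lies between some $b_j\ne b_j'$ and the other coordinates are small. It follows that $\theta=\theta'$ too. So $S$ is the graph of a semialgebraic map from a subset of $\bR^d$ onto a set of dimension $2n-2$.
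\end{proof}

\section{Related Work}\label{sec:rel}

The closest work is \citet{KKW}, from which we take the model, the mechanism and the optimality condition in Proposition~\ref{bstar}. Their mechanism belongs to the line of scalar-bid VCG mechanisms of \citet{MB}, \citet{YH} and \citet{JT}, whose efficiency theorems concern pure Nash equilibria. Those earlier mechanisms optimize over a known feasible region, so Proposition~\ref{lower} does not apply to them. \citet{AN} use randomness in quality scores to obtain uniqueness in the generalized second price auction.

For scalar bids and concave utilities, the general welfare guarantees we know of beyond pure equilibria are constant factors. \citet{CV} prove a factor $1/2$ for coarse correlated equilibria of proportional allocation, and \citet{CST} extend this to several resources. \citet{BM} prove convergence of particular learning algorithms for proportional allocation, mainly with logarithmic utilities. Uniqueness or efficiency of correlated equilibria is known for some pay-your-bid auctions \citep{DKT,FLN}. We know of no earlier result showing that substitutes characterize the efficiency of correlated equilibria in a scalar-bid auction.

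Steps 3 and 4 of our main proof follow the iterated deletion argument of \citet{MR} for games with strategic complements. Tracking the largest ratio to equilibrium, as in Lemma~\ref{squeeze}, goes back to \citet{ABH}; see also \citet{Yates}. \citet{HealyM} show that one-dimensional mechanisms implementing Walrasian or Lindahl allocations cannot be contractive. The mechanism here charges VCG prices and does not balance the budget.

A constant multiplier is known to be optimal for constrained bidders in truthful auctions \citep{BG}. \citet{YKK} bound such a bidder's regret below by the variance of her multipliers, and deduce that joint no-regret bidding is computationally hard under budget or return-on-investment constraints. Inequality \eqref{regret} is an analogue of their bound for concave utilities. Here it leads to uniqueness and efficiency, because the constant bids it selects satisfy the optimality conditions of a convex program.

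Both ingredients of the perturbed mechanism have precedents. \citet{Borgs} smooth auctions by perturbing bids, and \citet{AK} develop this for pacing equilibria in general mechanisms. We display adverts with probability $\xi_i$ so that the click-through rates remain the gradient of a convex function. The random reserve is the device of \citet{BDM}, used with small probability as in virtual implementation \citep{AM}. Its infinite mean is what makes large bids dominated. Proposition~\ref{lower} is a dimension count in the tradition of \citet{MountR}.

\section{Concluding Remarks}\label{sec:con}

The efficiency of the mechanism of KKW does not depend on advertisers finding a pure Nash equilibrium. It withstands arbitrary variation of bids within a campaign. In smooth markets it withstands correlation between campaigns, for all utilities, exactly when advertisers are substitutes. A platform that cannot verify monotonicity can enforce it at an arbitrarily small cost.

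Two questions remain. Our inefficient equilibria use correlation, and we do not know whether independent mixing can be inefficient when advertisers are not substitutes. We have also given no convergence rates, and it would be useful to know how the speed of learning depends on $\epsilon$.

\begin{thebibliography}{99}\small
\bibitem[Abreu and Matsushima(1992)]{AM} D. Abreu and H. Matsushima. Virtual implementation in iteratively undominated strategies: complete information. \emph{Econometrica} 60, 1992.
\bibitem[Afiouni and Kroer(2026)]{AK} S. Afiouni and C. Kroer. Pacing equilibria in abstract mechanisms. arXiv:2609.27285, 2026.
\bibitem[Arrow et al.(1959)]{ABH} K. Arrow, H. Block and L. Hurwicz. On the stability of the competitive equilibrium, II. \emph{Econometrica} 27, 1959.
\bibitem[Athey and Nekipelov(2010)]{AN} S. Athey and D. Nekipelov. A structural model of sponsored search advertising auctions. Working paper, 2010.
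\bibitem[Balseiro and Gur(2019)]{BG} S. Balseiro and Y. Gur. Learning in repeated auctions with budgets: regret minimization and equilibrium. \emph{Management Science} 65, 2019.
\bibitem[Becker et al.(1964)]{BDM} G. Becker, M. DeGroot and J. Marschak. Measuring utility by a single-response sequential method. \emph{Behavioral Science} 9, 1964.
\bibitem[Ben Mazziane et al.(2026)]{BM} Y. Ben Mazziane, C.-M. Mboulou Moutoubi, E. Altman and F. De Pellegrini. Learning in proportional allocation auctions games. arXiv:2603.25303, 2026.
\bibitem[Bochnak et al.(1998)]{BCR} J. Bochnak, M. Coste and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem[Borgs et al.(2007)]{Borgs} C. Borgs, J. Chayes, N. Immorlica, K. Jain, O. Etesami and M. Mahdian. Dynamics of bid optimization in online advertisement auctions. \emph{WWW}, 2007.
\bibitem[Caragiannis and Voudouris(2014)]{CV} I. Caragiannis and A. Voudouris. Welfare guarantees for proportional allocations. arXiv:1402.3447, 2014.
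\bibitem[Christodoulou et al.(2015)]{CST} G. Christodoulou, A. Sgouritsa and B. Tang. On the efficiency of the proportional allocation mechanism for divisible resources. arXiv:1507.07011, 2015.
\bibitem[D\"utting et al.(2014)]{DKT} P. D\"utting, T. Kesselheim and \'E. Tardos. Mechanism with unique learnable equilibria. \emph{EC}, 2014.
\bibitem[Feldman et al.(2016)]{FLN} M. Feldman, B. Lucier and N. Nisan. Correlated and coarse equilibria of single-item auctions. \emph{WINE}, 2016.
\bibitem[Hart and Mas-Colell(2000)]{HM} S. Hart and A. Mas-Colell. A simple adaptive procedure leading to correlated equilibrium. \emph{Econometrica} 68, 2000.
\bibitem[Healy and Mathevet(2012)]{HealyM} P. Healy and L. Mathevet. Designing stable mechanisms for economic environments. \emph{Theoretical Economics} 7, 2012.
\bibitem[Johari and Tsitsiklis(2009)]{JT} R. Johari and J. Tsitsiklis. Efficiency of scalar-parameterized mechanisms. \emph{Operations Research} 57, 2009.
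\bibitem[Kelly, Key and Walton(2016)]{KKW} F. Kelly, P. Key and N. Walton. Efficient advert assignment. \emph{Operations Research} 64, 2016. arXiv:1404.2750.
\bibitem[Maheswaran and Ba\c{s}ar(2004)]{MB} R. Maheswaran and T. Ba\c{s}ar. Social welfare of selfish agents: motivating efficiency for divisible resources. \emph{IEEE CDC}, 2004.
\bibitem[Milgrom and Roberts(1990)]{MR} P. Milgrom and J. Roberts. Rationalizability, learning, and equilibrium in games with strategic complementarities. \emph{Econometrica} 58, 1990.
\bibitem[Mount and Reiter(1974)]{MountR} K. Mount and S. Reiter. The informational size of message spaces. \emph{Journal of Economic Theory} 8, 1974.
\bibitem[Yang and Hajek(2007)]{YH} S. Yang and B. Hajek. VCG-Kelly mechanisms for allocation of divisible goods: adapting VCG mechanisms to one-dimensional signals. \emph{IEEE JSAC} 25, 2007.
\bibitem[Yang et al.(2026)]{YKK} Z. Yang, R. Kumar and C. Kroer. Impossibility of no-regret in multi-agent bidding. arXiv:2610.36666, 2026.
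\bibitem[Yates(1995)]{Yates} R. Yates. A framework for uplink power control in cellular radio systems. \emph{IEEE JSAC} 13, 1995.
\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{main}(c)}\label{app:conv}

The matrix $H(b)$ is the Hessian of $W$, so it is symmetric and positive semidefinite. By regularity its kernel is spanned by $b$. Hence its range is $b^\perp$ and its diagonal entries are positive. Since advertisers are not substitutes, there are $b>0$ and $i\ne k$ with $H_{ik}(b)>0$.

\paragraph{Three bid vectors.}
Choose $h>0$ small enough that
\[
y_i\big(b_k,(1+h)b_{-k}\big)=y_i\big(b_k/(1+h),b_{-k}\big)<y_i(b).
\]
Choose $w\in b^\perp$ with $w_i>0$ and $w_j<0$ for $j\ne i$, and solve $H(b)d=w$. Put
\[
a=(1+h)(b+td),\qquad r=(b_k,a_{-k}).
\]
Then $y(a)=y(b)+tw+o(t)$. So we can fix a small $t>0$ such that
\begin{equation}\label{order}
a>b,\qquad y_j(a)<y_j(b)\ \ (j\ne i),\qquad y_i(r)<y_i(b)<y_i(a).
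\end{equation}
Let $\mu$ give $a,b,r$ probabilities proportional to $1,1,\eta$, where $\eta>0$ will be small.

Each advertiser $j$ has two possible bids. She makes one of them in a single vector $e$, and the other in both $r$ and a second vector $f$. For $j\ne k$ we have $(e,f)=(b,a)$, and for $j=k$ we have $(e,f)=(a,b)$.

\paragraph{Equilibrium conditions.}
Call a function $\varphi$ on $(0,\infty)$ \emph{standard} if it is smooth, has negative derivative, is integrable at zero, and has $\varphi(0+)=\infty$ and $\varphi(\infty)=0$. We shall take $U_j(z)=\int_0^z\varphi_j$, where $\varphi_j$ is a standard function, or such a function plus a continuous, nonnegative, nonincreasing function with bounded support. These utilities satisfy the assumptions of KKW.

For $c>0$, the derivative of $u_j(s,c_{-j})$ at $s>0$ is
\[
D_j^c(s)=H_{jj}(s,c_{-j})\,\big(\varphi_j(y_j(s,c_{-j}))-s\big).
\]
The last factor is strictly decreasing in $s$, positive for small $s$ and negative for large $s$. By Lemma~\ref{compare}, a zero bid is worse than a small positive one. So $\mu$ is a correlated equilibrium provided that, for every $j$,
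\begin{enumerate}
\item[(i)] $\varphi_j(y_j(e))=e_j$;
\item[(ii)] $D_j^f+\eta D_j^r$ is positive on $(0,f_j)$ and negative on $(f_j,\infty)$.
\end{enumerate}

\paragraph{Advertisers $j\ne i$.}
By \eqref{order}, there is a standard $\varphi$ with $\varphi(y_j(a))=a_j$ and $\varphi(y_j(b))=b_j$. With this marginal utility, $D_j^f$ vanishes only at $f_j$, and has negative derivative there.

Let $\psi\ge0$ be smooth, with compact support in $(0,\infty)$, and with $\psi(y_j(f))=1$ and $\psi(y_j(e))=0$. Put $\varphi_j=\varphi+\theta\psi$. For small $|\theta|$ this function is standard, lies between $\varphi/2$ and $2\varphi$, and satisfies (i).

The equation $(D_j^f+\eta D_j^r)(f_j)=0$ is affine in $\theta$. Its coefficient is at least $H_{jj}(f)>0$ and its constant term is $O(\eta)$. So it has a solution $\theta=O(\eta)$, which we use.

There is a compact interval $J\subset(0,\infty)$, independent of small $\eta$ and with $f_j$ in its interior, such that both $D_j^f$ and $D_j^r$ are positive to the left of $J$ and negative to its right. As $\eta\to0$, the function $D_j^f+\eta D_j^r$ converges in $C^1(J)$ to the unperturbed $D_j^f$. Hence for small $\eta$ it has just one zero, which is $f_j$, and (ii) holds.

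\paragraph{Advertiser $i$.}
Here $(e,f)=(b,a)$. Start with a standard $\varphi$ satisfying $\varphi(y_i(b))=b_i$. Using this marginal utility, define the $C^1$ function
\[
Q(s)=\frac{D_i^a(s)+\eta D_i^r(s)}{\eta H_{ii}(s,r_{-i})}.
\]
By \eqref{order}, $\varphi(y_i(a))<b_i<a_i$, so $D_i^a<0$ on $[a_i,\infty)$. Also $D_i^r(s)<0$ for large $s$. By compactness, $Q<0$ on $[a_i,\infty)$ when $\eta$ is small. Fix $\eta$ small enough for this and for all the advertisers $j\ne i$. Choose $s_0\in(0,a_i)$ with $Q>0$ on $(0,s_0]$.

Let $q=-Q(a_i)>0$ and $z=y_i(r)$. For a large constant $\Lambda$, set
\[
\varphi_i=\varphi+\chi,\qquad\chi(x)=\max\{0,\,q+\Lambda(z-x)\}.
\]
Both $y_i(b)$ and $y_i(a_i+1,r_{-i})$ exceed $z$. So, for large $\Lambda$, the function $\chi$ vanishes at and beyond each of these points. In particular (i) holds.

Replacing $\varphi$ by $\varphi_i$ changes $Q(s)$ to
\[
\max\{Q(s),L(s)\}+\frac{H_{ii}(s,a_{-i})}{\eta H_{ii}(s,r_{-i})}\,\chi\big(y_i(s,a_{-i})\big),
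\qquad L(s)=Q(s)+q+\Lambda\big(z-y_i(s,r_{-i})\big).
\]
The second term is nonnegative, and by \eqref{order} it vanishes for $s\ge a_i$. We have $L(a_i)=0$. For large $\Lambda$, the derivative $L'(s)=Q'(s)-\Lambda H_{ii}(s,r_{-i})$ is negative on $[s_0,a_i+1]$. For $s\ge a_i+1$ we have $L\le Q<0$. Hence the displayed expression is positive for $s<a_i$ and negative for $s>a_i$, which is (ii).

Thus $\mu$ is a correlated equilibrium. By Proposition~\ref{bstar}, SYSTEM has only one solution. Since $y(a)\ne y(b)$, the expected welfare under $\mu$ is strictly below the optimum. \qed

\section{A Regular Market without Substitutes}\label{app:ex}

There are three advertisers and two slots. Let $\xi_1,\xi_2,\xi_3$ be independent, with density $g(x)$ proportional to $x^Ne^{-1/(1-x)}$ on $[0,1)$ and zero on $[1,\infty)$. Let $G$ be the distribution function. Two families of searches are equally likely. In the first, the click-through probabilities of the three advertisers in the two slots are
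\[
\xi_1(1,\tfrac12),\qquad\xi_2(1,0),\qquad\xi_3(\tfrac12,\tfrac12).
\]
In the second they are $(\xi_j,0)$, for $j=1,2,3$.

Continuity of $y_j$ on $\{b_j>0\}$ follows from \eqref{cont}, as in the proof of Theorem~\ref{general}. In the second family, advertiser $j$ has click-through rate
\[
\bE\Big[\xi_j\prod_{l\ne j}G(\xi_jb_j/b_l)\Big],\qquad G(\infty)=1 .
\]
This is positive for $b_j>0$, and strictly increasing in $b_j$ when $b_{-j}\ne0$. So (M) holds.

Each family contributes to $W$ a term $\int\widehat W(z)\prod_jg(z_j/b_j)\,b_j^{-1}\,dz$ with $\widehat W$ piecewise linear. Since $g$ is smooth on $[0,\infty)$ with bounded support, $W$ is smooth for $b>0$. The Hessian of each term is positive semidefinite and annihilates $b$. By the formula above, the Hessian of the second term has negative off-diagonal entries. Multiplied on both sides by $\operatorname{diag}(b)$, it is the Laplacian of a connected weighted graph, and so it has rank two. Hence $H(b)$ has rank two, and the market is regular.

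Finally, $\xi_j\to1$ in probability as $N\to\infty$. Consider the first family at $\xi=(1,1,1)$. With bids $(2,3,1)$, the unique optimal page shows advertisers 2 and 1, in that order. With bids $(6,3,1)$, it shows advertisers 1 and 3. In the second family at $\xi=(1,1,1)$, advertiser 3 receives no clicks under either bid vector. Therefore
\[
y_3(6,3,1)-y_3(2,3,1)\to\tfrac14\qquad\text{as }N\to\infty,
\]
and for large $N$ advertisers are not substitutes.

\end{document}
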